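\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\D{\mathcal D}
\def\G{\mathcal G}
\def\d{\,\mathrm d}
\def\e{\mathrm e}
\def\la{\lambda}
\def\ph{\varphi}
\def\ep{\varepsilon}
\def\dist{\operatorname{dist}}
\def\umax{u_{\max}}
\def\umin{u_{\min}}

\title{\bf Colonization times of spectral bands and hard-edges\\ in random matrix theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the time that Dyson Brownian motion needs to carry eigenvalues from one spectral band to another, or to an outpost or a hard-edge. For every $\beta>0$ and every confining $C^2$ potential, convex or not, the spectral gap is $\exp(-\beta Nd+o(N))$, where $d$ is the critical depth of the equilibrium effective potential. If one barrier dominates, the slow motion is a birth--death chain for the number of eigenvalues on one side of it. We obtain its rates, prefactors included, for two bands and for a colony forming at a hard-edge. The proof is based on the maximum principle for the characteristic polynomial.
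\end{abstract}

\noindent AMS-MSC2020: 60B20, 60J60, 82C26, 31A15

\tableofcontents

\section{Introduction}

When the effective potential of a matrix model nearly vanishes at a point away from the spectrum, a few eigenvalues settle near that point. Bertola and Lee called this the first colonization of an outpost \cite{BL1} or of a hard-edge \cite{BL2}, and showed that the colony is distributed as a matrix model of finite size. See also \cite{Ey,Cl,Mo} and, for general $\beta$, \cite{FGSW}. These are statements about equilibrium. A colony is separated from the main band by a region that eigenvalues almost never visit, and the same is true of two bands. This paper determines how long the eigenvalues take to cross.

Fix $\beta>0$, a closed interval $I\subset\R$ of positive length and a potential $V\in C^2(I)$. If $I$ is unbounded we assume, for some $c,C>0$ and $p\ge0$,
\begin{equation}\label{growth}
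xV'(x)\ge cx^2-C,\qquad |V'(x)|\le C(1+|x|)^p .
\end{equation}
To include the tuning used in \cite{BL1,BL2} we allow a perturbation $h_N$ with $\|h_N\|_{C^2(I)}\le C\ln N$. The eigenvalues $\la_1<\dots<\la_N$ in $I$ have the weight
\begin{equation}\label{weight}
w(\la)=\prod_{i<j}|\la_i-\la_j|^\beta\prod_i \e^{-\beta(NV+h_N)(\la_i)} .
\end{equation}
This weight is reversible for {\bf Dyson Brownian motion}
\[
\mathrm d\la_i=\sqrt{\frac2{\beta N}}\d B_i+\Big(\frac1N\sum_{j\ne i}\frac1{\la_i-\la_j}-V'(\la_i)-\frac{h_N'(\la_i)}N\Big)\d\tau ,
\]
with reflection at the ends of $I$. Let $0=E_0\le E_1\le\cdots$ be the eigenvalues of minus its generator. Thus $E_1$ is the spectral gap and $1/E_1$ is the best constant in the Poincar\'e inequality.

Let $\ph\ge0$ be the effective potential of the equilibrium measure (Section \ref{effpot}). For an interval $J\subset I$ containing a zero of $\ph$, define the {\bf depth}
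\begin{equation}\label{depth}
d(J):=\sup\Big\{\max_{[x,y]}\ph-\ph(x):\ x,y\in J,\ \ph(y)=0\Big\},\qquad d:=d(I).
\end{equation}
Here $[x,y]$ is the segment between $x$ and $y$, in either order.

\begin{theorem}\label{main}
For every $\beta>0$ and every $V$ as above, $\ \ln E_1=-\beta Nd+O(N^{3/4})$.
\end{theorem}

Nothing is assumed about the equilibrium measure. It may have infinitely many bands, singular points, hard-edges and outposts. Relaxation is subexponential exactly when there is a single band and $\ph$ is monotone on each side of it. For example, $V=x^4/8-cx^2/4$ has two wells for every $c>0$, but
\[
d=0\quad (c\le2),\qquad d=\frac14\int_2^c\sqrt{s^2-4}\d s\quad(c>2).
\]

Suppose next that a single barrier $x_*$, of height $\Delta=\ph(x_*)$, separates two zeros of $\ph$ and dominates all others. We prove that the low spectrum and the slow motion are those of a birth--death chain for the number of eigenvalues to the left of $x_*$ (Theorem \ref{reduction}). For analytic potentials with regular bands the time scale of the chain is
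\[
T_N=\mathrm{const}\cdot N^{(\beta-1)/2}\,\e^{\beta N\Delta},
\]
with the constant given in (\ref{TN}). Between two bands, $T_NE_1$ is asymptotically a quasi-periodic function of $N$ (Corollary \ref{twobands}). At a hard-edge, the probability that an initially empty well is empty at time $\tau T_N$ tends to $\e^{-\tau}$, and each eigenvalue of the colony contributes one slow mode (Corollary \ref{hardedge}).

For uniformly convex $V$ the gap is bounded below by the Bakry--\'Emery criterion; see \cite{CL}. For non-convex $V$ the earlier rigorous work known to us concerns the mean-field equation at $N=\infty$. Biane and Speicher \cite{BS} showed that it may fail to converge to equilibrium, because mass does not pass between wells. Convergence in the one-band quartic case was proved in \cite{DGM}. The idea that exponentially small effects in matrix models come from one eigenvalue at the top of the effective potential is due to David \cite{Da}. It was applied heuristically to the Fokker--Planck operator in the physics literature on the model of Marinari and Parisi \cite{MP,Dab}. In fixed dimension at low temperature, the depth (\ref{depth}) is that of Holley, Kusuoka and Stroock \cite{HKS}, and the prefactor is given by the Eyring--Kramers law \cite{BGK,HKN}. We know of no earlier proof of either law for the weight (\ref{weight}).

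The situation differs from the classical one in three ways.
\begin{itemize}
\item The energy is of order $N^2$, and the mean-field equation can have a continuum of stationary states, each with its own barriers. We show by the maximum principle that in every well separated configuration some eigenvalue sees a landscape no harder than $\ph$.
\item Eigenvalues cannot pass each other. We compare the diffusion with a jump process, using a path argument in the spirit of \cite{DS}.
\item Entropy is of the same order $N$ as the barrier. We show that configurations with no profitable jump are rigid. After moving $o(\sqrt N)$ eigenvalues they lie in a small convex set on which the weight is almost log-concave.
\end{itemize}
Theorems \ref{main} and \ref{reduction} use only classical analysis. The explicit constants in Section \ref{rates} also use the expansions of partition functions in \cite{BG,Sh}, which are recalled in Appendix \ref{app}. We do not expect the error term in Theorem \ref{main} to be optimal.

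\section{General setting}

\subsection{The Dirichlet form}

Let $\Omega=\{\la\in I^N:\la_1<\dots<\la_N\}$, let $\P=Z^{-1}w\d\la$ be the normalized measure on $\Omega$, and let $\|\cdot\|$ be the norm of $L^2(\P)$. The generator $L$ is defined by the closure of
\[
\D(f)=\frac1{\beta N}\int|\nabla f|^2\d\P
\]
on restrictions of functions in $C_c^\infty(\R^N)$, and the $E_j$ are its min--max values. Inequalities for $\D$ are proved for smooth $f$ and extend by density. We regard configurations as sets. Thus $\la-\la_i$ is $\la$ with the point $\la_i$ removed, and $Y+x$ is $Y$ with the point $x$ added.

Throughout, $N$ is large, constants do not depend on $N$ or $f$, and $t$ is a parameter with
\[
\ln^2N\le t\le N^{1/40}.
\]
Powers of $N$ are absorbed in factors $\e^{Ct}$. Put $A=p+3+3/\beta$, with $p=0$ if $I$ is bounded, and $\eta=\e^{-(A+1)t}$. A configuration is {\bf separated} if it lies in $[-\e^t,\e^t]$ and its gaps are at least $\e^{-At}$.

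\subsection{The effective potential}\label{effpot}

Write $F(\alpha)=\frac12\iint_{x\neq y}\ln\frac1{|x-y|}\d\alpha(x)\d\alpha(y)$. The equilibrium measure $\mu$ minimizes $F(\mu)+\int V\d\mu$ among probability measures on $I$. Its support $S$ is compact. With $U(z)=-\int\ln|z-x|\d\mu(x)$ there is a constant $\ell$ such that \cite{ST}
\[
\ph:=V+U-\ell\ge0\ \text{ on }I,\qquad \ph=0\ \text{ on }S .
\]

We need one regularity fact. Let $J\subset I$ be a compact interval containing $S$, and consider the signed measure of mass one on $J$ whose potential is $\mathrm{const}-V$ on $J$. Since $V'$ is Lipschitz on $J$, its density is at most a constant times the arcsine density. By \cite[Lemma 3]{KD}, $\mu$ is dominated by its positive part. Hence
\begin{equation}\label{holder}
\mu([x,x+r])\le C\sqrt r,\qquad |U(z)-U(z')|\le C|z-z'|^{1/3}\quad(z,z'\in\C).
\end{equation}

The supremum defining $d$ is attained, because $\ph$ is monotone near infinity. It is unchanged if $y$ is restricted to $S$. Indeed, if $\ph(y)=0$ and $y'\in S$, then $[x,y]\subset[x,y']\cup[y,y']$.

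\subsection{The field of a configuration}

For $\la\in\Omega$ define
\[
u(z)=\sum_j\ln|z-\la_j|+NU(z),\qquad u_i=\sum_{j\ne i}\ln|\la_i-\la_j|+NU(\la_i),
\]
and put $\umax=\sup_\C u$ and $\umin=\min_iu_i$. On the Riemann sphere $u$ is subharmonic off $S$ and superharmonic off $\la$, and $u(\infty)=0$. By {\bf the discs} we mean the sets $|z-\la_j|<\eta$.

\begin{lemma}\label{field}
{\rm(a)} The value $\umax$ is attained at a point of $S$. On an interval of length $cN^{-3}$ in $I$ containing that point, $u\ge\umax-C$ and $\ph\le C/N$.

{\rm(b)} If $\la$ is separated, then $u(z)=u_i+\ln|z-\la_i|+O(1)$ for $|z-\la_i|\le\eta$, and
\begin{equation}\label{minprinciple}
u\ge\umin-Ct\quad\text{outside the discs.}
\end{equation}
In particular $\umin-Ct\le0\le\umax$ and $u_i\le\umax+Ct$.

{\rm(c)} For every configuration $Y$ of $N-1$ points and every $z\in I$,
\begin{equation}\label{BW}
w(Y+z)\le N^C\e^{-\beta N\ph(z)}\int_Iw(Y+y)\d y .
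\end{equation}
Hence the one-point density of $\P$ is at most $N^C\e^{-\beta N\ph}$.
\end{lemma}

\begin{proof}
(a) By the maximum principle $u(x_0)=\umax$ for some $x_0\in S$. Let $P(z)=\prod(z-\la_j)$. By (\ref{holder}), $|P(z)|\le C|P(x_0)|$ for $|z-x_0|\le N^{-3}$. Cauchy's estimate gives $|P(y)|\ge|P(x_0)|/2$ for $|y-x_0|\le cN^{-3}$, and (\ref{holder}) gives both claims.

(b) The first claim follows from (\ref{holder}) and $N\eta\e^{At}\le1$. Then (\ref{minprinciple}) is the minimum principle in the complement of the discs.

(c) The proof of (a) applies to $u_Y(z)=\sum_{x\in Y}\ln|z-x|+NU(z)$. As a function of $z$, $w(Y+z)$ is proportional to $\exp\beta(u_Y-N\ph-h_N)(z)$.
\end{proof}

Since $V=\ph-U+\ell$, for separated $\la$ and for $z\in I\cap[-\e^t,\e^t]$ outside the discs we have
\begin{equation}\label{move}
\frac1\beta\ln\frac{w(\la-\la_i+z)}{w(\la)}\ \ge\ u(z)-u_i-N\big(\ph(z)-\ph(\la_i)\big)-Ct .
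\end{equation}
For $z$ in the disc around $\la_i$ the ratio is at least $1/C$. Together, (\ref{minprinciple}) and (\ref{move}) say that the eigenvalue with $u_i=\umin$ sees barriers no higher than those of $N\ph$, up to $O(t)$.

\section{Modifying the dynamics}

\subsection{Separating the eigenvalues}

\begin{lemma}\label{sep}
$\displaystyle\int_{\{\la\text{ not separated}\}}f^2\d\P\le\e^{-t}\|f\|^2+\e^{Ct}\D(f)$.
\end{lemma}

\begin{proof}
Fix $x_0\in I$ and let $X(\la)=(\la_i-x_0)_i$. This vector field is tangent to the collision faces of $\Omega$ and does not point inward on the other faces. Therefore $\int_\Omega\operatorname{div}(f^2wX)\ge0$. By (\ref{growth}), $\operatorname{div}(wX)\le(CN^2-cN|X|^2)w$. The Cauchy--Schwarz inequality then gives
\[
\int|X|^2f^2\d\P\le CN\|f\|^2+C\D(f).
\]
This bounds the contribution of $\{\max|\la_i|>\e^t\}$ by $C\e^{-2t}(N\|f\|^2+\D(f))$.

Now let $\la\subset[-\e^t,\e^t]$ have a gap smaller than $\e^{-At}$. Fix $\xi\in\Omega$ with $|\xi_i|\le C$ and gaps at least $c/N$. Put $\la^s=(1-s)\la+s\xi$ for $0\le s\le s_0:=\e^{-(p+2)t}$. No distance shrinks by more than the factor $1-s$, so $w(\la^s)\ge w(\la)/2$. The Jacobian of $\la\mapsto\la^s$ is at least $1/2$. At $s=s_0$ the small gap has grown to at least $cs_0/N$, so $w(\la^{s_0})\ge\e^{2t}w(\la)$. It remains to multiply
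\[
f(\la)^2\le2f(\la^{s_0})^2+2s_0|\xi-\la|^2\int_0^{s_0}|\nabla f(\la^s)|^2\d s
\]
by $w(\la)$, integrate, and change variables.
\end{proof}

\subsection{From diffusion to jumps}

Call $(Y,x,y)$ {\bf admissible} if $Y$ is a separated configuration of $N-1$ points and $x,y\in I\cap[-\e^t,\e^t]$ are at distance at least $2\eta$ from $Y$. For such a triple put
\[
m(Y,x,y)=\inf\{w(Y+z):\ z\in[x,y],\ \dist(z,Y)\ge\eta\}.
\]

\begin{lemma}\label{jump}
$\displaystyle\frac1Z\int_{\rm admissible}m(Y,x,y)\,\big(f(Y+x)-f(Y+y)\big)^2\d Y\d x\d y\le\e^{Ct}\D(f)$.
\end{lemma}

\begin{proof}
Let $x<y$ and $\eta\le r\le2\eta$. The difference $f(Y+y)-f(Y+x)$ is the integral of $\partial_zf(Y+z)$ over $\{z\in[x,y]:\dist(z,Y)\ge r\}$, plus one term for each point $Y_j\in(x,y)$:
\[
f\big(Y+(Y_j+r)\big)-f\big(Y+(Y_j-r)\big)=\int_0^r\frac{\mathrm d}{\mathrm ds}f(Y^{j,r,s})\d s .
\]
Here $Y^{j,r,s}$ is $Y$ with $Y_j$ replaced by the pair $Y_j-r+s,\ Y_j+s$. Translating this pair by at most $2\eta$ changes the weight by a bounded factor. So all the configurations used have weight at least $m/C$. Apply the Cauchy--Schwarz inequality and average over $r$. The integrand of the lemma is then at most
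\[
\e^{Ct}\Big(\int_I(|\nabla f|^2w)(Y+z)\d z+\sum_j\int_\eta^{2\eta}\!\!\int_0^r(|\nabla f|^2w)(Y^{j,r,s})\d s\d r\Big).
\]
The map $(Y,z)\mapsto Y+z$ is $N$-to-one and locally preserves volume. For fixed $j$ and $s$, the map $(Y,r)\mapsto Y^{j,r,s}$ is injective and preserves volume. Integration over $x$ and $y$ costs a factor $4\e^{2t}$.
\end{proof}

\subsection{Unstable configurations: Part I}

A separated configuration $\la$ is {\bf $H$-unstable} if there are an index $i$ and a set of points $y$, of measure at least $N^{-4}$, for which $(\la-\la_i,\la_i,y)$ is admissible and
\[
w(\la-\la_i+y)\ge\e^{3t}w(\la),\qquad m(\la-\la_i,\la_i,y)\ge\e^{-\beta H}w(\la).
\]
In words, one eigenvalue has a profitable jump over a barrier at most $H$.

\begin{lemma}\label{hardy}
$\displaystyle\int_{\{H\text{-unstable}\}}f^2\d\P\le\e^{-t}\|f\|^2+\e^{\beta H+Ct}\D(f)$.
\end{lemma}

\begin{proof}
With $x=\la_i$, $Y=\la-\la_i$ and $y$ as in the definition,
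\[
(f^2w)(\la)\le2\e^{-3t}(f^2w)(Y+y)+2\e^{\beta H}m(Y,x,y)\big(f(Y+x)-f(Y+y)\big)^2 .
\]
Average over $y$ and integrate over $Y$ and $x$. The first term contributes at most $4N^5\e^{-2t}\|f\|^2$. The second is bounded by Lemma \ref{jump}.
\end{proof}

Define the set of {\bf balanced} configurations
\[
\G_t=\{\la\text{ separated}:\ \umax-\umin\le t^3\}.
\]
Suppose $\la$ is separated but not balanced. Move the eigenvalue with $u_i=\umin$ to a point $y$ of the interval in Lemma \ref{field}(a), at distance at least $2\eta$ from $\la$. By (\ref{move}) the weight grows by a factor at least $\e^{\beta(t^3-Ct)}$. Along the way $\ph(z)-\ph(\la_i)\le d+C/N$. By (\ref{minprinciple}) and (\ref{move}), $\la$ is therefore $(Nd+Ct)$-unstable. Lemmas \ref{sep} and \ref{hardy} give
\begin{equation}\label{hardyI}
\int_{\G_t^c}f^2\d\P\le2\e^{-t}\|f\|^2+\e^{\beta Nd+Ct}\D(f).
\end{equation}
Taking $f=1$, we obtain
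\begin{equation}\label{typical}
\P(\G_t^c)\le2\e^{-t}.
\end{equation}

\subsection{Balanced configurations}

If $\la\in\G_t$, then Lemma \ref{field}(b) shows that $|u_i|\le Ct^3$ for all $i$, and that $|u|\le Ct^3$ outside the discs. The next lemma is a variant of the discrepancy estimates for polynomials with simple zeros \cite{Bl}.

\begin{lemma}\label{rigid}
If $\la\in\G_t$, then $\big|\#\{\la_i\le x\}-N\mu((-\infty,x])\big|\le Ct^4$ for all $x$.
\end{lemma}

\begin{proof}
We may assume $|x|\le\e^t$. In the upper half-plane $u$ has the harmonic conjugate
\[
\tilde u(z)=\sum_j\arg(z-\la_j)-N\int\arg(z-s)\d\mu(s).
\]
For $y\ge2\eta$ the gradient estimate for harmonic functions gives $|\partial_y\tilde u(x+\mathrm iy)|\le Ct^3/y$. Also $|\tilde u(x+\mathrm i\e^{2t})|\le1$. Integrating in $y$ gives $|\tilde u(x+2\mathrm i\eta)|\le Ct^4$. By separation and (\ref{holder}),
\[
\tilde u(x+2\mathrm i\eta)/\pi=\#\{\la_i>x\}-N\mu((x,\infty))+O(1).\qedhere
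\]
\end{proof}

\begin{lemma}\label{replace}
Let $\la\in\G_t$ and let $\la'$ be obtained by removing $x_1,\dots,x_r$. Let $z_1,\dots,z_r\in I\cap[-\e^t,\e^t]$ be at distance at least $\eta$ from each other and from $\la'$. Then
\[
\ln\frac{w(\la'+z_1+\dots+z_r)}{w(\la)}=\beta N\sum_{j=1}^r\big(\ph(x_j)-\ph(z_j)\big)+O(rt^3+r^2t).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{field}(b), $\sum_{x\in\la'}\ln|z-x|+NU(z)=O(t^3+rt)$ whenever $|z|\le\e^t$ and $\dist(z,\la')\ge\eta$. Apply this to the $z_j$ and to the $x_j$, and write $V=\ph-U+\ell$. The interactions among the $z_j$, and among the $x_j$, contribute $O(r^2t)$.
\end{proof}

We shall integrate such replacements over $\la$, averaging each new point over a set of measure at least $N^{-6}$. The change of variables only permutes coordinates. It is at most $N^{Cr}$-to-one, and the discarded coordinates range over a set of volume at most $\e^{Crt}$. So {\bf integrating a replacement costs a factor $\e^{Crt}$}.

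Now either leave $I$ whole, or cut it at a point $x_*$ into two pieces. Assume that each piece contains a zero of $\ph$, and let $d'$ be the largest depth of a piece. If there are two pieces, let $\Omega_k$ be the set of configurations with $k$ points in the left one. Otherwise let $\Omega_k=\Omega$.

\begin{proposition}\label{core}
For each $k$ there is a linear functional $a_k$ such that
\[
\int_{\G_t\cap\Omega_k}\big(f-a_k(f)\big)^2\d\P\le\exp\big(\beta Nd'+CN^{2/3}t^9\big)\,\D(f).
\]
\end{proposition}

\begin{proof}
Assume $\P(\G_t\cap\Omega_k)>0$; otherwise take $a_k=0$. Choose $\gamma_j\in S$ with $\mu((-\infty,\gamma_j])=j/N$. By Lemma \ref{rigid} there is an integer $D\le Ct^4$ such that, on $\G_t$,
\[
\la_i\in J_i:=[\gamma_{i-D},\gamma_{i+D}]\qquad(D<i<N-D).
\]
Note that $\sum|J_i|\le CD$. In each piece fix an interval $Q$ of length $N^{-3}$ containing a zero of $\ph$.

Call the label $i$ {\em exceptional} if $J_i$ is undefined, is longer than $N^{-1/3}$, contains $x_*$, or meets an interval $Q$. There are $r\le Ct^4N^{1/3}$ exceptional labels. The remaining labels satisfy
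\begin{equation}\label{diam}
\textstyle\sum|J_i|^2\le Ct^4N^{-1/3}.
\end{equation}
On $\G_t\cap\Omega_k$ each exceptional label belongs to a definite piece. Assign to it a subinterval of length $N^{-5}$ of the interval $Q$ of that piece, so that these subintervals are at least $N^{-5}$ apart.

Let $\mathcal K$ be the set of configurations made of one point in each subinterval and of increasing points $\la_i\in J_i$ for the non-exceptional $i$. The order of all these points is fixed. So $\mathcal K$ is the intersection of $\Omega$ with a product of intervals, and it is convex. By (\ref{diam}) its diameter is at most $1$.

On each of the intervals replace $NV+h_N$ by an affine function. By (\ref{diam}) this changes $w$ on $\mathcal K$ by a factor at most $\exp(CN^{2/3}t^4)$, and the new weight is log-concave. A log-concave measure on a convex set of diameter at most $1$ satisfies $\operatorname{Var}f\le\pi^{-2}\int|\nabla f|^2$ (the weighted Payne--Weinberger inequality \cite{FNT}). Let $a_k(f)$ be the $\P$-average of $f$ over $\mathcal K$. Then
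\begin{equation}\label{onK}
\int_{\mathcal K}(f-a_k)^2\d\P\le\exp(CN^{2/3}t^4)\,\D(f).
\end{equation}

Given $\la\in\G_t\cap\Omega_k$, choose a target in each subinterval at distance at least $\e^{-At}$ from $\la$. This excludes less than half of the subinterval. Move the exceptional points to their targets one at a time, obtaining $\la=\la^0,\la^1,\dots,\la^r\in\mathcal K$. Each step is an admissible triple.

The removed points have $\ph\ge0$ and the targets have $\ph\le C/N$. While a point moves from $x$ to its target, $\ph(z)-\ph(x)\le d'+C/N$. Put $\mathcal R=CN^{2/3}t^9$. Lemma \ref{replace} shows that $m\ge\e^{-\beta Nd'-\mathcal R}w(\la)$ at every step, and that $w(\la^r)\ge\e^{-\mathcal R}w(\la)$. Now multiply
\[
(f(\la)-a_k)^2\le(r+1)\Big(\sum_{j=1}^r\big(f(\la^{j-1})-f(\la^j)\big)^2+(f(\la^r)-a_k)^2\Big)
\]
by $w(\la)$, average over the targets and integrate over $\la$. Up to the cost $\e^{Crt}$, the terms of the sum are bounded by Lemma \ref{jump} and the last term by (\ref{onK}).
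\end{proof}

\subsection{The spectral gap}

\begin{proof}[Proof of Theorem \ref{main}]
Take $t=\ln^2N$. Apply Proposition \ref{core} with $I$ left whole, and apply (\ref{hardyI}) to $f-a$, where $a=a_k(f)$. This gives
\[
\|f-a\|^2\le2\e^{-t}\|f-a\|^2+\e^{\beta Nd+CN^{3/4}}\D(f),
\]
which is the lower bound on $E_1$.

For the upper bound choose $x<z<y$ with $y\in S$ and $\ph(z)-\ph(x)=d$. If $d>0$ this is possible after reflecting $I$ if necessary. If $d=0$, take any three points of $S$. Let $\chi$ equal $1$ to the left of $z-\eta$, equal $0$ to the right of $z+\eta$, and be linear in between. For $f=\sum\chi(\la_i)$, Lemma \ref{field}(c) gives $\D(f)\le\e^{-\beta N\ph(z)+Ct}$.

Let $A_k$ be the event that $k$ eigenvalues lie to the left of $z$ and none lies within $\eta$ of $z$. By Lemma \ref{field}(c) and (\ref{typical}), there is $k$ with $\P(A_k\cap\G_t)\ge1/(2N+2)$. On this event $\la_N>z+\eta$, by Lemma \ref{rigid}. Move $\la_N$ to within $N^{-3}$ of $x$. By Lemma \ref{replace}, $\P(A_{k+1})\ge\e^{-\beta N\ph(x)-Ct^3}$. Since $\operatorname{Var}f\ge\P(A_k)\P(A_{k+1})$, we get $E_1\le\e^{-\beta Nd+Ct^3}$.
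\end{proof}

\section{Reduction to a birth--death chain}

\subsection{The chain}

In this section we assume that one barrier dominates.

\medskip
\noindent{\bf(B)} There is $x_*\in I$ with $\Delta:=\ph(x_*)>0$ and $\ph''(x_*)<0$. The function $\ph$ has zeros on both pieces $I_-,I_+$ into which $x_*$ cuts $I$. Between the nearest zeros on the two sides, $x_*$ is its only maximum point. Finally $d':=\max d(I_\pm)<\Delta$.

\medskip
We call the open interval between these two zeros the {\em central gap}. Fix $\ep>0$ with $d'+4\ep<\Delta$, and put
\[
t=\ln^2N,\qquad s=N^{1/40},\qquad\Lambda=\e^{-\beta N\Delta+t},\qquad W=\{0\le k\le N:\ |k-N\mu(I_-)|\le t^5\}.
\]
By Lemma \ref{rigid}, $\G_t\subset\bigcup_{k\in W}\Omega_k$. Define
\[
p_k=\P(\Omega_k),\qquad c_k=\frac{\kappa_N}Z\int_{\#(Y\cap I_-)=k}w(Y+x_*)\d Y,\qquad \kappa_N=\sqrt{\frac{|\ph''(x_*)|}{2\pi\beta N}} .
\]
Let $\hat L$ be the generator of the chain on $W$ that jumps from $k$ to $k+1$ at rate $c_k/p_k$, and back at rate $c_k/p_{k+1}$. Its Dirichlet form on $\ell^2(W,p)$ is
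\[
\hat\D(a)=\sum_{k,k+1\in W}c_k(a_{k+1}-a_k)^2 .
\]
Let $\hat E_0\le\hat E_1\le\cdots$ be the eigenvalues of $-\hat L$, with $\hat E_j=\infty$ for $j\ge|W|$. The map $\iota a=\sum_ka_k1_{\Omega_k}$ is an isometry of $\ell^2(W,p)$ into $L^2(\P)$.

\begin{theorem}\label{reduction}
Assume {\rm(B)}. Uniformly in $T\ge1/\Lambda$, in operator norm,
\begin{equation}\label{resolvent}
\big\|(1-TL)^{-1}-\iota(1-T\hat L)^{-1}\iota^*\big\|\to0 .
\end{equation}
Consequently $\min(E_j,\Lambda)\sim\min(\hat E_j,\Lambda)$ uniformly in $j\ge1$, and $\|\e^{\tau TL}-\iota\,\e^{\tau T\hat L}\iota^*\|\to0$ for each $\tau>0$.
\end{theorem}

\subsection{Unstable configurations: Part II}

We first improve (\ref{hardyI}) so that its constant is below the time scale $1/\Lambda$.

\begin{proposition}\label{hardyII}
$\displaystyle\int_{\G_t^c}f^2\d\P\le2\e^{-t}\|f\|^2+\e^{-t}\Lambda^{-1}\D(f)$.
\end{proposition}

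\begin{proof}
Let $H=N\Delta-Bt$, with $B$ a large constant. By Lemmas \ref{sep} and \ref{hardy}, it suffices to show that a separated $\la$ which is not $H$-unstable belongs to $\G_t$.

Put $v=u-\umin+C_0t$. By Lemma \ref{field}(b) we can choose $C_0$ so that $v\ge0$ outside the discs and $v\ge u_j-\umin$ on the boundary of the disc around $\la_j$.

\smallskip
{\em Step 1. If $\ph(\la_j)\ge2\ep$, then $u_j-\umin\ge\ep N$.} Otherwise move $\la_j$ to within $N^{-3}$ of a zero of $\ph$ in its own piece. By (\ref{minprinciple}) and (\ref{move}), the weight grows by a factor at least $\e^{\beta(\ep N-Ct)}$, and the barrier is at most $N(d'+\ep)+Ct\le H$. This is a contradiction.

\smallskip
Let $\mathcal N_\pm$ be the closed complex $\delta$-neighbourhoods of $\{x\in I_\pm:\ph(x)\le2\ep\}$, and let $\mathcal N=\mathcal N_-\cup\mathcal N_+$. Choose $\delta<1/2$ so small that $\ph<3\ep$ on $\mathcal N\cap I$ and that $\mathcal N_-,\mathcal N_+$ are disjoint. The complements of $\mathcal N$ and of $\mathcal N_\pm$ in the sphere are connected. Let $z_0=2\mathrm i$.

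\smallskip
{\em Step 2. $v(z_0)\le B't$ for a large constant $B'$.} Suppose not. By Harnack's inequality, $v\ge cB't$ on $|z-z_0|\le1/2$. By Step 1, the function $\min(v,\ep N)$, extended by $\ep N$ into the discs, is nonnegative and superharmonic off $\mathcal N$. Let $J^*$ be the compact set of points of the central gap where $\ph\ge\Delta-\ep$. It is disjoint from $\mathcal N$. Comparison with the harmonic measure of $\{|z-z_0|\le1/2\}$ gives $v\ge c'B't$ on $J^*$, outside the discs.

Move the eigenvalue with $u_i=\umin$ to the interval of Lemma \ref{field}(a). The jump is profitable, since $\umax-\umin\ge v(z_0)-C_0t$. By (\ref{move}), the barrier at points of $J^*$ is at most $N\Delta-c'B't+Ct$. At every other point $z$ of the path, $\ph(z)-\ph(\la_i)\le\max(d',\Delta-\ep)+C/N$. For large $B'$ the barrier is thus at most $H$, a contradiction.

\smallskip
{\em Step 3. Each piece that meets $S$ contains an eigenvalue with $u_j-\umin<t^{5/2}$.} Suppose this fails for $I_-$, say, and fix $x_1\in S\cap I_-$. Extend $\min(v,t^{5/2})$ by $t^{5/2}$ into the discs. By Step 1 and our assumption, the resulting function $\bar v$ is nonnegative and superharmonic off $\mathcal N_+$.

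We claim that $\bar v=t^{5/2}$ on some disc of radius $\eta$ whose centre $\zeta$ is within $\delta/2$ of $x_1$. This is clear if there is an eigenvalue that close to $x_1$. If there is none, $v$ is nonnegative and superharmonic on $|z-x_1|<\delta/4$, with Riesz measure $N\mu$. It then dominates the Green potential of that measure, so $v\ge cN$ on $|z-x_1|\le\delta/8$. This proves the claim.

The Green function of the complement of $\mathcal N_+$ with pole $\zeta$ is at most $Ct$ on $|z-\zeta|=\eta$, and at least $c$ at $z_0$. The minimum principle gives $v(z_0)\ge ct^{3/2}$, contradicting Step 2.

\smallskip
{\em Step 4.} The maximum of $u$ is attained on $S$, in one of the pieces. Take the eigenvalue of that piece given by Step 3 and move it to the interval of Lemma \ref{field}(a). The barrier is at most $Nd'+Ct^{5/2}\le H$, so the jump cannot be profitable. By (\ref{move}), $\umax\le u_j+Ct$. Hence $\umax-\umin\le t^3$.
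\end{proof}

\subsection{Crossing the barrier}

We need two crude lower bounds:
\begin{equation}\label{crude}
p_k\ge\e^{-t^{12}}\quad(k\in W),\qquad c_k\ge\e^{-\beta N\Delta-t^{12}}\quad(k,k+1\in W).
\end{equation}
To prove them, choose $k_0\in W$ such that the configurations of $\G_t\cap\Omega_{k_0}$ with no point within $\eta$ of $x_*$ have probability at least $1/(2N+2)$. Move at most $2t^5$ eigenvalues to within $N^{-3}$ of a zero of $\ph$ in the other piece. For $c_k$, also move one eigenvalue to $x_*$. Then apply Lemma \ref{replace}.

Fix compact intervals $J\subset J'$ in the central gap, with $x_*\in J$ and $J$ in the interior of $J'$. Take $J$ so long that it has subintervals $J_-$ and $J_+$, to the left and right of $x_*$, on which $\ph\le\ep$. Call a configuration $Y$ of $N-1$ points {\bf typical} if $Y\cap J'=\emptyset$ and $Y+x\in\G_s$ for all $x\in J$.

Suppose $\la\in\G_{s/2}$ has no point in $J'$. Replacing one $\la_i$ by a point of $J$ increases $\umax-\umin$ by at most $Cs$, by Lemma \ref{field}(b). So every $\la-\la_i$ is typical. By (\ref{BW}), (\ref{typical}) and the bound on the one-point density,
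\begin{equation}\label{atypical}
\frac1Z\int_{Y\text{ not typical}}w(Y+z)\d Y\le\e^{-\beta N\ph(z)-s/4}\qquad(z\in J).
\end{equation}
By (\ref{crude}), non-typical $Y$ therefore contribute a fraction $o(1)$ of $c_k$, uniformly in $k$.

For typical $Y$ the function $u_Y$ is harmonic and $O(s^3)$ in a fixed complex neighbourhood of $J$. Hence, for $z\in J$,
\begin{equation}\label{profile}
w(Y+z)=w(Y+x_*)\exp\big(-\beta N(\ph(z)-\Delta)+O(s^3|z-x_*|)\big).
\end{equation}
Since $s^3=o(\sqrt N)$, Laplace's method gives, uniformly in typical $Y$,
\begin{equation}\label{laplace}
\frac1{\beta N}\Big(\int_J\frac{\mathrm dz}{w(Y+z)}\Big)^{-1}=(1+o(1))\,\kappa_N\,w(Y+x_*).
\end{equation}

\begin{lemma}\label{twomaps}
{\rm(a)} For each $f$ in the domain of $\D$ there is $a\in\ell^2(W,p)$ with
\[
\hat\D(a)\le(1+o(1))\D(f),\qquad\|f-\iota a\|^2\le o(1)\big(\|f\|^2+\D(f)/\Lambda\big).
\]
{\rm(b)} For each $a\in\ell^2(W,p)$ there is $f$ in the domain of $\D$ with
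\[
\D(f)\le(1+o(1))\hat\D(a),\qquad\|f-\iota a\|^2\le o(1)\big(\|\iota a\|^2+\hat\D(a)/\Lambda\big).
\]
The terms $o(1)$ do not depend on $f$ or $a$.
\end{lemma}

\begin{proof}
(a) Let $a_k=a_k(f)$ be given by Proposition \ref{core} with the parameter $s$. The constant there is $\e^{\beta Nd'+o(N)}$. Let $Y$ be typical with $k$ points in $I_-$, and let $x\in J_-$, $y\in J_+$. The Cauchy--Schwarz inequality and (\ref{laplace}) give
\[
\kappa_Nw(Y+x_*)\big(f(Y+x)-f(Y+y)\big)^2\le\frac{1+o(1)}{\beta N}\int_J|\partial_zf(Y+z)|^2w(Y+z)\d z .
\]
The configurations $Y+z$ have exactly one point in $J$. So the integral of the right side against $Z^{-1}\mathrm dY$ is at most $(1+o(1))\D(f)$.

Next, $Y+x\in\G_s\cap\Omega_{k+1}$, and $w(Y+x_*)\le\e^{-\beta N(\Delta-\ep)+o(N)}w(Y+x)$ by (\ref{profile}). Proposition \ref{core} gives
\[
\frac{\kappa_N}Z\int\!\!\int_{J_-}w(Y+x_*)\big(f(Y+x)-a_{k+1}\big)^2\d x\d Y\le\e^{-\beta N(\Delta-\ep-d')+o(N)}\D(f)\le\e^{-cN}\D(f).
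\]
The same holds for $f(Y+y)-a_k$. Average over $x$ and $y$, sum over $k$, and use the triangle inequality in $L^2$. This proves the first claim.

Let $\mathcal A=\G_s\cap\bigcup_{k\in W}\Omega_k$. By Proposition \ref{core}, the integral of $(f-\iota a)^2$ over $\mathcal A$ is $o(\D(f)/\Lambda)$. Since $\mathcal A\supset\G_t$, the integral of $f^2$ over $\mathcal A^c$ is bounded by Proposition \ref{hardyII}. By (\ref{typical}) and (\ref{crude}), the integral of $(\iota a)^2$ over $\mathcal A^c$ is at most $2\e^{-s+t^{12}}\|\iota a\|^2$. The second claim follows, because $\|\iota a\|\le\|f\|+\|f-\iota a\|$.

(b) Let $\bar a:\R\to\R$ interpolate $a$ linearly and be constant beyond the ends of $W$. Put
\[
g=\e^{\beta N(\ph-\Delta)}1_J,\qquad\chi(z)=\int_z^\infty g\Big/\int g,\qquad f(\la)=\bar a\Big(\sum_i\chi(\la_i)\Big).
\]
Then
\[
\D(f)=\frac1{\beta NZ}\int\!\!\int_J\chi'(z)^2\,\bar a'\Big(\chi(z)+\sum_{x\in Y}\chi(x)\Big)^2w(Y+z)\d z\d Y .
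\]
For typical $Y$ with $k$ points in $I_-$, the derivative $\bar a'$ equals $a_{k+1}-a_k$ if $k,k+1\in W$, and vanishes otherwise. By (\ref{profile}) and Laplace's method, typical $Y$ contribute $(1+o(1))\hat\D(a)$. By (\ref{atypical}) and (\ref{crude}), the others contribute $o(\hat\D(a))$.

On $\bigcup_{k\in W}\Omega_k$ we have $f=\iota a$ unless an eigenvalue lies in $J$. That event has probability at most $\e^{-cN}$, and $\max a_k^2\le\e^{t^{12}}\|\iota a\|^2$.On the remaining $\Omega_k$ we have $\iota a=0$, and the integral of $f^2$ is bounded by Proposition \ref{hardyII}. The second claim follows, because $\|f\|\le\|\iota a\|+\|f-\iota a\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
For $\|\psi\|=1$,
\[
\langle\psi,(1-TL)^{-1}\psi\rangle=\max_f\big\{2\langle\psi,f\rangle-\|f\|^2-T\D(f)\big\},
\]
and the maximizer satisfies $\|f\|^2+T\D(f)\le1$. The same is true for $\hat L$ with $\iota^*\psi$ in place of $\psi$. Since $T\ge1/\Lambda$, Lemma \ref{twomaps} turns the maximizer of either problem into a competitor for the other, with a loss $o(1)$. Both operators in (\ref{resolvent}) are self-adjoint, so (\ref{resolvent}) follows.

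By the min--max principle, $(1+TE_j)^{-1}-(1+T\hat E_j)^{-1}\to0$ uniformly. The choice $1/T=\min(E_j,\hat E_j,\Lambda)$ gives the statement on eigenvalues. For the semigroups, approximate $x\mapsto\e^{\tau(1-1/x)}$ uniformly on $[0,1]$ by polynomials vanishing at $0$, and use $\iota^*\iota=1$.
\end{proof}

\section{Rates between two bands and at the hard-edge}\label{rates}

From now on $V$ is real-analytic, (B) holds, and the bands are {\bf regular}. This means that $S$ is a finite union of intervals in the interior of $I$, and that the density $\mu(x)$ is positive inside them and vanishes like a square root at their ends.

Let $G(x,y)=-\ln|x-y|+R(x,y)$ be the Green function of the complement of $S$ in the sphere, and let $\omega$ be the harmonic measure on $S$ seen from $x_*$. Put
\[
b=\beta/2,\qquad\Theta=\Gamma(b)\,b^{1-b}(2\pi)^{-b},
\]
and define $T_N$ by
\begin{equation}\label{TN}
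\frac1{T_N}=\Theta\sqrt{\frac{|\ph''(x_*)|}{2\pi\beta}}\;N^{\frac{1-\beta}2}\exp\Big(-\beta N\Delta-bR(x_*,x_*)+(1-b)\int\ln\mu\d\omega\Big).
\end{equation}
Note that $T_N\Lambda\to\infty$. We evaluate $p_k$ and $c_k$ by Proposition \ref{static}. By Lemma \ref{field}(c) and (\ref{crude}), configurations (or, for $c_k$, sets $Y$) with a point where $N\ph\ge t^{19}$ can be ignored.

\subsection{Case of two bands}

Let $h_N=0$ and $S=S_-\cup S_+$, with $x_*$ between the bands and $\ph>0$ off $S$. Let $\sigma$ be the signed measure with mass $1$ on $S_-$ and $-1$ on $S_+$ whose potential is constant on each band. Put
\[
q=2F(\sigma),\qquad\theta=\omega(S_-)\in(0,1),\qquad\delta_N=-N\mu(S_-)+\frac{1-b}{\beta q}\int\ln\mu\d\sigma .
\]
Consider the chain on $\Z+\delta$ with the rates
\begin{equation}\label{chain}
r(x\to x+1)=\e^{-\beta q(\theta x+\theta^2/2)},\qquad r(x\to x-1)=\e^{\beta q((1-\theta)x-(1-\theta)^2/2)} .
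\end{equation}
It is reversible for the discrete Gaussian weights $\e^{-\beta qx^2/2}$. Let $0=e_0(\delta)<e_1(\delta)\le\cdots$ be the eigenvalues of minus its generator. They are $1$-periodic in $\delta$.

\begin{corollary}\label{twobands}
For each $j$, $\ T_NE_j-e_j(\delta_N)\to0$. Let $k(\tau)$ be the number of eigenvalues to the left of $x_*$ in the stationary dynamics. Along any subsequence with $\delta_N\to\delta$ modulo $1$, the process $k(\tau T_N)+\delta_N$ converges in finite-dimensional distributions to the stationary chain (\ref{chain}).
\end{corollary}

\begin{proof}
Put $n=k-N\mu(S_-)$ and $x=k+\delta_N$. In Proposition \ref{static}, the measure $\gamma$ is $n\sigma$ for $p_k$. For $c_k$ it is $\delta_{x_*}-\omega+(n+\theta)\sigma$. The potential of $\delta_{x_*}-\omega$ is constant on $S$, so in the second case
\[
F(\gamma)=\tfrac12R(x_*,x_*)+\tfrac12q(n+\theta)^2 .
\]
Completing the square, we find a constant $C_N'$ such that, uniformly in $k\in W$,
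\[
p_k\sim C_N'\,\e^{-\beta qx^2/2},\qquad T_Nc_k\sim C_N'\,\e^{-\beta q(x+\theta)^2/2}.
\]
These are the weights and conductances of (\ref{chain}).

It remains to remove the window $W$. As $x\to+\infty$, both $p_k/p_{k-1}$ and $p_k/(T_Nc_{k-1})$ tend to $0$ uniformly, and similarly as $x\to-\infty$. Summing $p_ka_k^2\le2p_ka_{k-1}^2+2p_k(a_k-a_{k-1})^2$ and its mirror image gives
\[
\sum_{|x|>M}p_ka_k^2\le o_M(1)\big(\|\iota a\|^2+T_N\hat\D(a)\big),\qquad o_M(1)\to0\ \text{ as }M\to\infty .
\]
The same bound holds for the chain on $\Z+\delta$. So the resolvents are uniformly compact, and they converge in norm by the variational formula used above. Now apply Theorem \ref{reduction}. For the finite-dimensional distributions, note that $\iota$ intertwines multiplication by $1_{\{k\}}$ and by $1_{\Omega_k}$.
\end{proof}

\subsection{Case of a hard-edge}

This is the generic case of \cite{BL2} ($\nu=1$ and $\alpha=0$ there), for all $\beta$. Let $I=[0,\infty)$ and let $S$ be a single band. Suppose that $\ph$ vanishes only on $S$ and at $0$, that $\ph'(0)>0$, and that $0<x_*<\min S$. Let
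\[
h_N=-\varkappa\,(\ln N)\,\chi_0 ,
\]
where $\chi_0$ is smooth, equal to $1$ near $0$ and supported in $[0,x_*)$. Then $k$ is the size of the colony.

\begin{corollary}\label{hardedge}
Let $\varkappa>1/2$, $\varkappa\notin\Z+\frac12$, and let $K$ be the integer nearest to $\varkappa$. Then $p_K\to1$, and
\[
T_NE_j\to\e^{-\beta(K-j)G(0,x_*)}\quad(1\le j\le K),\qquad T_NE_{K+1}\to\infty .
\]
If the dynamics starts from $\P$ conditioned on an empty colony, the probability that the colony is empty at time $\tau T_N$ tends to $\e^{-\tau}$.
\end{corollary}

\begin{proof}
We may assume that the colony $y_1,\dots,y_k$ lies in $[0,t^{20}/N]$. In Proposition \ref{static}, $\gamma$ is the sum of the measures $\delta_{y_j}$ minus their harmonic measures, so
\[
F(\gamma)=\tfrac12\sum_{i,j}R(y_i,y_j)-\sum_{i<j}\ln|y_i-y_j| .
\]
Since $k\le t^5$, we may evaluate the smooth terms at $y_j=0$ and replace $\ph(y)$ by $\ph'(0)y$, with a relative error $o(1)$. After scaling by $\beta N\ph'(0)$, the remaining integral is asymptotic to the Laguerre integral
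\[
\int_{0<y_1<\dots<y_k}\prod_{i<j}|y_i-y_j|^\beta\e^{-\sum y_j}\d y=\frac1{k!}\prod_{j=0}^{k-1}\frac{\Gamma(1+jb)\,\Gamma(1+(j+1)b)}{\Gamma(1+b)} .
\]
The total power of $N$ in $p_k$ is $\beta\varkappa k+(1-b)k-k-bk(k-1)=\beta\varkappa k-bk^2$. An additional point at $x_*$ adds $\frac12R(x_*,x_*)+\sum_jG(y_j,x_*)$ to $F(\gamma)$. Hence, uniformly in $k\in W$,
\[
\frac{p_{k+1}}{p_k}=N^{\beta(\varkappa-k-\frac12)+(k+1)o(1)},\qquad\frac{c_k}{p_k}\sim\frac{\e^{-\beta kG(0,x_*)}}{T_N}.
\]
The first relation and (\ref{typical}) give $p_K\to1$.

The nonzero eigenvalues of $-\hat L$ are those of the Jacobi matrix, indexed by the edges $(k,k+1)$, with diagonal entries $c_k/p_k+c_k/p_{k+1}$ and off-diagonal entries $-\sqrt{c_kc_{k+1}}/p_{k+1}$. The square of an off-diagonal entry, divided by the product of the two adjacent diagonal entries, equals
\[
(1+p_{k+1}/p_k)^{-1}(1+p_{k+1}/p_{k+2})^{-1}.
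\]
This tends to $0$ uniformly. So the eigenvalues are asymptotic to the diagonal entries, arranged in increasing order. Multiplied by $T_N$, these entries tend to $\e^{-\beta kG(0,x_*)}$ for $k<K$, and to infinity uniformly for $k\ge K$. Theorem \ref{reduction} gives the statement on eigenvalues.

In units of $T_N$, the chain leaves $0$ at a rate tending to $1$ and returns to $0$ at a rate tending to $0$. Apply the semigroup statement of Theorem \ref{reduction} to the unit vector $1_{\Omega_0}/\sqrt{p_0}$.
\end{proof}

\appendix
\section{Partition functions with prescribed fillings}\label{app}

Let $V$ be real-analytic with regular bands $S_j$. Let $D_j$ be small disjoint closed neighbourhoods of the bands, on which $h_N=0$. For $\mathbf n=(n_j)$ with $n=\sum n_j$, let $Z(\mathbf n;\xi)$ be the integral of
\[
\prod_{i<j}|\la_i-\la_j|^\beta\prod_i\e^{-\beta(nV+\xi)(\la_i)}
\]
over ordered configurations with $n_j$ points in $D_j$. Let $\nu$ minimize $\mathcal I(\nu)=F(\nu)+\int V\d\nu$ subject to $\nu(D_j)=n_j/n$.

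We use two results of Borot and Guionnet \cite{BG} and Shcherbina \cite{Sh}. First, uniformly for $\mathbf n/n$ near $(\mu(S_j))_j$,
\begin{equation}\label{expansion}
\ln Z(\mathbf n;0)=-\beta n^2\mathcal I(\nu)+(b-1)n\Big(\ln n+\int\ln\nu\d\nu\Big)+f_\beta n+c_0\ln n+F_0(\mathbf n/n)+o(1),
\end{equation}
and the coefficients are smooth in $\mathbf n/n$. The constant $f_\beta$ depends only on $\beta$. Mehta's Gaussian integral gives $\e^{1-b-f_\beta}=\Theta$.

Second, for real-analytic $\xi$ and $n_j/n\to\mu(S_j)$,
\begin{equation}\label{clt}
\ln\frac{Z(\mathbf n;\xi)}{Z(\mathbf n;0)}=-\beta n\int\xi\d\nu+\beta F(\alpha_\xi)+(1-b)\int\ln\mu\d\alpha_\xi+o(1).
\end{equation}
Here $\alpha_\xi$ is the signed measure on $S$ that has mass zero on each band and whose potential differs from $\xi$ by a constant on each band. For one band, (\ref{clt}) is uniform when $\|\xi\|_{C^6}$ is bounded by a power of $\ln n$ \cite[Theorem 1]{Sh}.

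\begin{proposition}\label{static}
Let $y_1,\dots,y_k$ lie in a fixed compact subset of $I\setminus\bigcup D_j$. Let $n+k=N$ and $|n_j-N\mu(S_j)|\le\ln^{11}N$. Assume that there is one band, or else that $k\le1$ and $y_1$ is fixed. Let $\gamma=\sum\delta_{y_i}+\gamma_S$, where the signed measure $\gamma_S$ on $S$ has masses $n_j-N\mu(S_j)$ and makes the potential of $\gamma$ constant on each band. Then the integral of $w(\la'+y_1+\dots+y_k)$ over configurations $\la'$ with $n_j$ points in $D_j$ is, uniformly,
\[
(1+o(1))\,C_N\,(\Theta N^{1-b})^k\exp\Big(-\beta\sum_i(N\ph+h_N)(y_i)-\beta F(\gamma)+(b-1)\int\ln\mu\d\gamma_S\Big),
\]
where $C_N$ does not depend on $\mathbf n$ or on the $y_i$.
\end{proposition}

\begin{proof}
The integral is $Z(\mathbf n;\xi)$, with $\xi=kV-\sum_i\ln|\cdot-y_i|$, times the weight of the $y_i$ alone. Let $\alpha_0$ be the signed measure on $S$ with masses $n_j-n\mu(S_j)$ and constant potential on each band. It is the first-order term of $n\nu-n\mu$. Taylor expansion in $\mathbf n/n$ gives, with errors $o(1)$,
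\begin{gather*}
n^2\mathcal I(\nu)=n^2\mathcal I(\mu)+F(\alpha_0),\qquad n\int\xi\d\nu=\int\xi\d(n\mu+\alpha_0),\\
n\int\ln\nu\d\nu=\int\ln\mu\d(n\mu+\alpha_0).
\end{gather*}
Comparing masses and potentials on the bands shows that $n\mu+\alpha_0-\alpha_\xi=N\mu+\gamma_S$.

The energy terms in (\ref{expansion}) and (\ref{clt}), together with the energy of the $y_i$, therefore add up to
\[
F(N\mu+\gamma)+N\int V\d(N\mu+\gamma)=N^2\mathcal I(\mu)+N\sum_i\ph(y_i)+F(\gamma).
\]
Up to a constant depending only on $N$, and up to $o(1)$, the remaining terms add up to
\[
(b-1)\Big(-k\ln N-k+\int\ln\mu\d\gamma_S\Big)-f_\beta k .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BL1} M. Bertola, S. Y. Lee, First colonization of a spectral outpost in random matrix theory, {\em Constr. Approx.} 30 (2009).
\bibitem{BL2} M. Bertola, S. Y. Lee, First colonization of a hard-edge in random matrix theory, {\em Constr. Approx.} 31 (2010); arXiv:0804.1111.
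\bibitem{BS} P. Biane, R. Speicher, Free diffusions, free entropy and free Fisher information, {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 37 (2001).
\bibitem{Bl} H.-P. Blatt, On the distribution of simple zeros of polynomials, {\em J. Approx. Theory} 69 (1992).
\bibitem{BG} G. Borot, A. Guionnet, Asymptotic expansion of matrix models in the multi-cut regime, {\em Forum Math. Sigma} 12 (2024).
\bibitem{BGK} A. Bovier, V. Gayrard, M. Klein, Metastability in reversible diffusion processes II: precise asymptotics for small eigenvalues, {\em J. Eur. Math. Soc.} 7 (2005).
\bibitem{CL} D. Chafa\"\i, J. Lehec, On Poincar\'e and logarithmic Sobolev inequalities for a class of singular Gibbs measures, in {\em Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2256, Springer, 2020.
\bibitem{Cl} T. Claeys, Birth of a cut in unitary random matrix ensembles, {\em Int. Math. Res. Not.} (2008).
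\bibitem{Dab} A. Dabholkar, Fermions and nonperturbative supersymmetry breaking in the one-dimensional superstring, {\em Nucl. Phys. B} 368 (1992).
\bibitem{Da} F. David, Phases of the large-$N$ matrix model and non-perturbative effects in 2d gravity, {\em Nucl. Phys. B} 348 (1991).
\bibitem{DS} P. Diaconis, D. Stroock, Geometric bounds for eigenvalues of Markov chains, {\em Ann. Appl. Probab.} 1 (1991).
\bibitem{DGM} C. Donati-Martin, B. Groux, M. Ma\"\i da, Convergence to equilibrium in the free Fokker--Planck equation with a double-well potential, {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 54 (2018).
\bibitem{Ey} B. Eynard, Universal distribution of random matrix eigenvalues near the ``birth of a cut'' transition, {\em J. Stat. Mech.} (2006).
\bibitem{FGSW} C. Fan, A. Guionnet, Y. Song, A. Wang, Convergence of eigenvalues to the support of the limiting measure in critical $\beta$ matrix models, arXiv:1402.1796.
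\bibitem{FNT} V. Ferone, C. Nitsch, C. Trombetti, A remark on optimal weighted Poincar\'e inequalities for convex domains, {\em Rend. Lincei Mat. Appl.} 23 (2012).
\bibitem{HKN} B. Helffer, M. Klein, F. Nier, Quantitative analysis of metastability in reversible diffusion processes via a Witten complex approach, {\em Mat. Contemp.} 26 (2004).
\bibitem{HKS} R. Holley, S. Kusuoka, D. Stroock, Asymptotics of the spectral gap with applications to the theory of simulated annealing, {\em J. Funct. Anal.} 83 (1989).
\bibitem{KD} A. B. J. Kuijlaars, P. D. Dragnev, Equilibrium problems associated with fast decreasing polynomials, {\em Proc. Amer. Math. Soc.} 127 (1999).
\bibitem{MP} E. Marinari, G. Parisi, The supersymmetric one-dimensional string, {\em Phys. Lett. B} 240 (1990).
\bibitem{Mo} M. Y. Mo, The Riemann--Hilbert approach to double scaling limit of random matrix eigenvalues near the ``birth of a cut'' transition, {\em Int. Math. Res. Not.} (2008).
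\bibitem{ST} E. B. Saff, V. Totik, {\em Logarithmic Potentials with External Fields}, Springer, 1997.
\bibitem{Sh} M. Shcherbina, Fluctuations of linear eigenvalue statistics of $\beta$ matrix models in the multi-cut regime, {\em J. Stat. Phys.} 151 (2013).
\end{thebibliography}

\end{document}
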